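\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\frko}{\mathfrak o}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Hn}{\mathcal H_n(\frko)^{\rm nd}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\EGK}{\mathrm{EGK}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

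\title[The extended Gross-Keating datum over dyadic fields]{A closed formula for the extended Gross-Keating datum over dyadic fields, its range and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the extended Gross-Keating datum of a quadratic form over an arbitrary finite extension of $\ZZ_2$ in closed form through the invariants of Beli's version of O'Meara's classification. We do the same for the orthogonal sum of any two forms, and we determine exactly which data occur for a given Jordan type and given norm ideals. Conversely, we show that $B$ and $B'$ are equivalent if and only if $B\perp -B$, $B\perp -B'$ and $B'\perp -B'$ have the same extended Gross-Keating datum. The closed formula is also proved over local fields of characteristic $2$.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

{\bf Background.}
Gross and Keating \cite{GK} introduced their invariant of a ternary quadratic form to describe intersections of modular correspondences. Ikeda and Katsurada \cite{IK1} developed its theory for a half-integral symmetric matrix $B$ of any degree over a $p$-adic field $F$. By adding certain signs they obtained the extended GK datum $\EGK(B)$, and in \cite{IK2} they wrote the Siegel series of $B$ as a universal function of this datum. Since $\EGK(B)$ is defined through a maximum over all bases, one needs a formula for it.

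For odd $p$ a diagonalization suffices. For $p=2$, ternary forms over $\ZZ_2$ are treated in \cite{Yang} and binary forms over any $F$ in \cite{IK1}. Cho, Ikeda, Katsurada, Lee and Yamauchi \cite{CIKLY} gave a formula in every degree when $F/\QQ_2$ is unramified. They split $B$ into blocks of degree at most $2$, arranged so that the GK invariant of each partial sum is an initial segment of $\GK(B)$. Over every ramified extension of $\QQ_2$ there are forms with no such splitting (Example \ref{ex:pre}).

On the other hand, O'Meara \cite{OM} classified lattices over all dyadic fields, and Beli \cite{Be1,Be3} recast the classification in terms of one suitable diagonalization over $F$. Cho, Lee and Lee \cite{CLL} have recently expressed the local density of a single lattice in O'Meara's invariants. Here we relate the classical invariants to the extended GK datum, in both directions.

\medskip
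{\bf Main results.}
Let $F$ be any finite extension of $\QQ_2$ and $e=\ord(2)$. Every form is equivalent to a \emph{good form} $B$, one whose leading minors $\det B^{(k)}=c_1\cdots c_k$ all have the least possible order. Put $R_i=\ord(c_i)$. For even $k$ put
\[
\gamma_k=\min\{2e,\ d((-1)^{k/2}c_1\cdots c_k),\ \alpha_k\},
\]
where $d$ is the order of the relative quadratic defect and $\alpha_k$ is Beli's invariant \eqref{eq:alpha}. We prove the following.
\begin{itemize}
\item[(1)] Let $\GK(B)=(a_1,\dots,a_n)$. For even $k$,
\[
(a_{k-1},a_k)=(R_{k-1}+2e-\gamma_{k-2},\ R_k+\gamma_k),
\]
where the two entries are replaced by their mean if they are in decreasing order. For odd $n$, $a_n=R_n+2e-\gamma_{n-1}$. The signs of a naive EGK datum are read off from the $B^{(k)}$ (Theorems \ref{th:GK} and \ref{th:naive}).
\item[(2)] There is an addition formula, which gives $\EGK(B\perp B')$ from the invariants of $B$ and $B'$ with no hypothesis relating the two (Theorem \ref{th:sum}).
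\item[(3)] Five explicit conditions on $(\gamma_k)$ characterize the data that occur for given $(R_i)$. The signs are subject to no condition beyond the axioms of \cite{IK1} (Theorem \ref{th:range}).
\item[(4)] The extended GK datum decides equivalence (Theorem \ref{th:conv}):
\[
B\sim B'\iff \EGK(B\perp -B)=\EGK(B\perp -B')=\EGK(B'\perp -B').
\]
\item[(5)] In characteristic $2$, a renormalized version of (1) holds, and so does (4) in even degree (Theorem \ref{th:char2}).
\end{itemize}

Good forms are the matrix version of Beli's good BONGs. The invariants $R_i$ and $\alpha_i$ and the truncation of quadratic defects by $\alpha_i$ are due to him, and we use his classification theorem without reproving it. The invariant $\GK(B\perp -B)$ was considered by Cho \cite{Cho} for $e=1$, and by Ikeda and Katsurada for binary $B$ in the appendix to that paper. Like \cite{CIKLY}, our formulas bypass the construction of an optimal basis.

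\medskip
{\bf The structure of the paper.}
Section 1 reviews the extended GK datum and compares it with discriminants of sublattices. Section 2 treats good forms. Section 3 proves the formulas for the GK invariant and for orthogonal sums, and Section 4 gives a naive EGK datum. Sections 5, 6 and 7 contain (3), (4) and (5).

\medskip
{\bf Notation.}
Except in Section 7, $F$ is a finite extension of $\QQ_2$ with ring of integers $\frko$, maximal ideal $\frkp=\varpi\frko$ and normalized valuation $\ord$, and $e=\ord(2)$. The set of squares, including $0$, is $F^2$. For $x\in F^\times$ put $d(x)=\sup_{t\in F}\ord(1-t^2/x)$. Thus, for $x,z\in F^\times$ and $w\in\ZZ$,
\[
x\in zF^2+\frkp^w\iff \ord(x)+d(zx)\ge w .
\]
We use the following facts freely (see \cite[\S63]{OM} and \cite[\S1]{Be3}).
\begin{itemize}
\item The values of $d$ are $0,1,3,\dots,2e-1,2e,\infty$, and $d(xy)\ge\min\{d(x),d(y)\}$. We have $d(x)=0$ exactly when $\ord(x)$ is odd, and $d(1+x)=\ord(x)$ if $\ord(x)$ is odd and between $0$ and $2e$.
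\item $F(\sqrt x)/F$ is unramified if $d(x)\ge 2e$, and has discriminant of order $2e+1-d(x)$ otherwise. Unramified base change preserves $\min\{2e,d(x)\}$.
\item The Hilbert symbol $\langle x,y\rangle$ is $1$ if $d(x)+d(y)>2e$. For a non-square $x$ there is $y$ with $d(x)+d(y)=2e$ and $\langle x,y\rangle=-1$.
\end{itemize}
For a symmetric matrix $B$ we put $B[X]={}^tXBX$, and $B^{(k)}$ is the leading $k\times k$ submatrix. Equivalence, written $\sim$, means $\GL_n(\frko)$-equivalence. The lattice $L_B$ is $\frko^n$ with $Q(x)=B[x]$ and $(x,y)=Q(x+y)-Q(x)-Q(y)$. The set $\Hn$ consists of the non-degenerate $B$ with $Q(L_B)\subset\frko$. Invariants of matrices are also applied to lattices.

\section{Extended GK datum}

\begin{definition}
For $B\in\Hn$, the invariant $\GK(B)=(a_1,\dots,a_n)$ is the lexicographically greatest non-decreasing sequence of non-negative integers for which $L_B$ has a basis $\phi_1,\dots,\phi_n$ with
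\begin{equation}\label{eq:wt}
\ord Q(\phi_i)\ge a_i,\qquad \ord\,(\phi_i,\phi_j)\ge (a_i+a_j)/2 .
\end{equation}
Such a basis is \emph{optimal}. We put $A_k=A_k(B)=a_1+\dots+a_k$, and call $k\ge1$ a \emph{jump} if $k=n$ or $a_k<a_{k+1}$.
\end{definition}

The function $k\mapsto A_k$ is convex, and its slope changes only at jumps.

Put $D_B=(-4)^{[n/2]}\det B$. For even $n$, let $\xi_B$ be $1$, $-1$ or $0$ according as $F(\sqrt{D_B})/F$ is trivial, unramified quadratic or ramified. For odd $n$, let $\eta_B=\eta(B)$ be the Clifford invariant: it is $1$ if $B$ has Witt index $(n-1)/2$ and $-1$ otherwise. For $W$ of even degree we have the standard relation
\begin{equation}\label{eq:eta}
\eta(W\perp (x))\,\eta(W\perp (y))=\langle D_W,xy\rangle .
\end{equation}
The invariant $\Delta$ of \cite[Definition 0.3]{IK1} can be written as
\[
\Delta(B)=\begin{cases}\ord D_B& n\text{ odd},\\ \ord D_B-2e+\min\{2e,d(D_B)\}& n\text{ even}.\end{cases}
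\]
For even $n$, the number $\Delta(B)$ is even if and only if $\xi_B\ne0$, and then $\Delta(B)=\ord D_B$.

\begin{theorem}[{\cite[Theorems 0.1, 0.3, 0.4]{IK1}}]\label{th:IK}
Let $k$ be a jump and let $K$ be spanned by the first $k$ vectors of an optimal basis. Then $K$ is non-degenerate and $\Delta(K)=A_k$. Put $\zeta_k=\xi_K$ for even $k$ and $\zeta_k=\eta_K$ for odd $k$. Then $\zeta_k$ does not depend on the optimal basis.
\end{theorem}

\begin{definition}
The extended GK datum $\EGK(B)$ consists of $\GK(B)$ and the $\zeta_k$ at all jumps $k$.
\end{definition}

At an even jump, $\zeta_k=0$ if and only if $A_k$ is odd. The next lemma refines \cite[Lemma 1.2]{IK1}.

\begin{lemma}\label{lem:sub}
Let $\phi_1,\dots,\phi_n$ be an optimal basis of $L_B$ and $K\subset L_B$ a non-degenerate sublattice of rank $k$.
\begin{itemize}
\item[(1)] We have $\Delta(K)\ge A_k$.
\item[(2)] If $k$ is a jump, equality holds if and only if $L_B=K\oplus\bigoplus_{i>k}\frko\phi_i$. In that case $\zeta_k=\xi_K$ or $\eta_K$ according as $k$ is even or odd.
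\item[(3)] $\GK(B)$ does not change under a finite unramified extension of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $\Delta(K)\ge b_1+\dots+b_k$ if a basis of $K$ satisfies \eqref{eq:wt} with any integers $b_i$ in place of $a_i$. Let $T$ be the upper triangular matrix of coefficients of $Q$ in this basis and $Z=T-{}^tT$. Regard the entries of $T$ as variables. For odd $k$, $\det(T+{}^tT)\equiv\det Z=0 \bmod 2$, so $D_K=\pm\frac12\det(T+{}^tT)$ has integer coefficients. For even $k$ the adjugate of $Z$ is alternating, so
\[
\det(Z+2\,{}^tT)\equiv \det Z+2\operatorname{tr}(\operatorname{adj}(Z)\,{}^tT)=(1-k)\det Z \pmod 4 .
\]
Hence
\begin{equation}\label{eq:PN}
D_K=P^2-4N,
\end{equation}
where $P$ is the Pfaffian of $Z$ and $N$ has integer coefficients. Every monomial of $D_K$ or $N$ has order at least $\sum b_i$. Therefore $\ord D_K\ge\sum b_i$ and, for even $k$, $\ord D_K+d(D_K)\ge 2e+\sum b_i$. This proves the claim.

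For $y=\sum t_i\phi_i$ put $\nu(y)=\min_i(2\ord t_i+a_i)$. Then $\ord Q(y)\ge\nu(y)$ and $2\ord\,(y,y')\ge\nu(y)+\nu(y')$. Choose a basis of $K$ with $y_i=\sum_{j\ge i}t_{ij}\phi_j$. Then $\Delta(K)\ge\sum\nu(y_i)\ge A_k$, which is (1).

Let $k$ be a jump. The direct sum condition in (2) says that all $t_{ii}$ are units. If so, $y_1,\dots,y_k,\phi_{k+1},\dots,\phi_n$ is an optimal basis and Theorem \ref{th:IK} applies. If not, take the largest $i$ with $t_{ii}\in\frkp$. Subtracting multiples of $y_{i+1},\dots,y_k$ from $y_i$, we arrange $t_{ij}=0$ for $i<j\le k$. Then $\nu(y_i)>a_i$, so $\Delta(K)>A_k$.

Let $A'_k$ be the partial sums over an unramified extension. As $\Delta$ is unchanged, (1) and Theorem \ref{th:IK} give $A_k'\le A_k$ at the jumps of $\GK(B)$, and so for all $k$ by convexity. The GK invariant cannot decrease lexicographically under the extension. Hence $A'_k=A_k$.
\end{proof}

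\section{Good forms}

In this section matrices are symmetric and non-degenerate, but need not be half-integral.

\begin{definition}
A matrix $B$ of degree $n$ is \emph{good} if $\ord\det B^{(k)}\le\ord\det B[X]$ for all $k\le n$ and all $X\in \mathrm M_{n,k}(\frko)$. For a good $B$ we put
\begin{gather*}
c_i=\det B^{(i)}/\det B^{(i-1)},\qquad R_i=\ord c_i,\qquad \Sigma_k=R_1+\dots+R_k,\qquad D_k=D_{B^{(k)}},\\
d_i=d(-c_ic_{i+1}),\qquad \theta_i=(R_{i+1}-R_i)/2+e\qquad(0<i<n),
\end{gather*}
and, following \cite{Be3}, for $0<i<n$,
\begin{equation}\label{eq:alpha}
\alpha_i=\min\Bigl\{\theta_i,\ \ R_{i+1}+\min_{1\le j\le i}(d_j-R_j),\ \ -R_i+\min_{i\le j<n}(d_j+R_{j+1})\Bigr\}.
\end{equation}
We set $D_0=1$, $\alpha_0=\alpha_n=\theta_n=\infty$ and $\ba_i=\min\{2e,\alpha_i\}$.
\end{definition}

The sequence $R(B)=(R_1,\dots,R_n)$ depends only on the equivalence class. The splitting in the next proof is a maximal norm splitting in Beli's sense (cf. \cite{Be1} and \cite[\S7]{Be2}). We include its construction, since it makes our formulas effective.

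\begin{proposition}\label{prop:good}
Every matrix is equivalent to a good one. If $B$ is good, then $R_i\le R_{i+2}$ for all $i$, and $\det B[X]$, as a polynomial in the entries of an $n\times k$ matrix $X$, has coefficients in $\frkp^{\Sigma_k}$. In particular $B$ stays good over every finite extension of $F$.
\end{proposition}

\begin{proof}
A Jordan splitting gives an orthogonal sum of blocks $C=(a)$ and $C=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ with $\ord b<\ord a\le\min\{\ord c,\ord 2b\}$. Let $s(C)$ be the least order of an entry and $g(C)=\ord a-s(C)$, so that $0\le g(C)\le e$. We first arrange that
\begin{equation}\label{eq:lip}
|g(C)-g(C')|\le|s(C)-s(C')|\quad\text{for all blocks } C,C'.
\end{equation}
Write $s,g$ and $s',g'$ for the invariants of $C$ and $C'$, and suppose $g>g'+|s-s'|$. Let $x,y$ be the basis of $C$, let $z$ be the first basis vector of $C'$, and put $m=\max\{0,s-s'\}$. Then $Q(x+\varpi^mz)$ has order $s+g'+|s-s'|<s+g$. The lattice $\widetilde C$ spanned by $x+\varpi^mz$ and $y$ is $\frkp^s$-modular and splits $C\perp C'$, with a $\frkp^{s'}$-modular complement. The projection of $z$ to this complement has value
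\[
Q(z)-\varpi^{2m}Q(z)^2Q(y)/\det\widetilde C,
\]
which has the order of $Q(z)$. So the new splitting has a smaller sum $\sum g$, and after finitely many steps \eqref{eq:lip} holds.

Order the blocks by increasing $s$ and call the result $B$. Define $R_i$ and $\Sigma_k$ from its leading minors. A block contributes $s$, or $(s+g,s-g)$, to the sequence $(R_i)$, so \eqref{eq:lip} gives $R_i\le R_{i+2}$. Let $s_i$ be the value of $s$ on the block containing $i$. Then $\Sigma_k=s_1+\dots+s_k+g$, where $g=g(C)$ if $k$ is the first index of a binary block $C$, and $g=0$ otherwise.

Expand $\det B[X]$ by the Cauchy--Binet formula. Each $k\times k$ minor of $B$ has order at least $s_1+\dots+s_k$, and the non-principal minors occur with a factor $2$. It remains to bound a principal minor, with index set $I$, when $k$ is the first index of a binary block $C$. The set $J=\{1,\dots,k-1\}$ is a union of blocks, and some block $C'$ meets the symmetric difference $I\triangle J$ in exactly one index. The order of the minor is therefore at least
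\[
\sum_{i\in I}s_i+g(C')=\sum_{i\le k}s_i+\sum_{i\in I\triangle J}|s_i-s_k|+g(C')\ge\sum_{i\le k}s_i+g(C)=\Sigma_k .
\]
So $B$ is good and has the stated properties. They pass to every equivalent good matrix.
\end{proof}

If $B$ is good, Gram--Schmidt orthogonalization gives vectors $x_i$ with $Q(x_i)=c_i$, and $c_i$ generates the norm ideal of the projection of $L_B$ orthogonal to $x_1,\dots,x_{i-1}$. Together with $R_i\le R_{i+2}$, this says that the $x_i$ form a good BONG. Conversely, every good BONG comes from a good matrix, because its orders $R_i$ depend only on the lattice \cite[Lemma 4.7]{Be1}. By the same lemma, giving $R(B)$ amounts to giving the ranks and scales of the Jordan components together with O'Meara's norm ideals $\mathfrak nL^{\mathfrak s_i}$. Beli's results thus take the following form.

\begin{theorem}[{\cite[\S1, Lemmas 2.2 and 2.7, Corollary 2.8, Theorem 3.1]{Be3}}]\label{th:Beli}\leavevmode
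\begin{itemize}
\item[(1)] A sequence $c_1,\dots,c_n\in F^\times$ comes from a good matrix if and only if $R_i\le R_{i+2}$ and $R_i-R_{i+1}\le\min\{2e,d_i\}$ for all $i$.
\item[(2)] For $0<i<n$, the sequence $\alpha_i+R_i$ is non-decreasing and $\alpha_i-R_{i+1}$ is non-increasing.
\item[(3)] For $0<i<n$ we have $\alpha_i\ge0$, with equality if and only if $R_{i+1}-R_i=-2e$. If $R_{i+1}-R_i\ge2e$ then $\alpha_i=\theta_i$, and otherwise $\alpha_i\ge R_{i+1}-R_i$. Moreover $\ba_i\in\ZZ$, and $\alpha_i$ is an odd integer unless $\alpha_i=\theta_i$.
\item[(4)] Let $B$ and $B'$ be good and $\GL_n(F)$-equivalent. Then $B\sim B'$ if and only if
\begin{itemize}
\item[(a)] $R(B)=R(B')$, and $\alpha_i=\alpha_i'\le d(\det B^{(i)}\det B'^{(i)})$ for $0<i<n$;
\item[(b)] $B^{(i)}$ represents $B'^{(i-1)}$ over $F$ whenever $1<i<n$ and $\alpha_{i-1}+\alpha_i>2e$.
\end{itemize}
\end{itemize}
\end{theorem}

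Here and below, primes mark the invariants of $B'$.

\begin{lemma}\label{lem:ops}
Let $B$ be good. The following matrices are good, with the sequences shown:
\begin{itemize}
\item[(1)] $B^{(k)}$, with $c_1,\dots,c_k$;
\item[(2)] the Schur complement of $B^{(k)}$ in $B$, with $c_{k+1},\dots,c_n$;
\item[(3)] the matrix $B^*$ obtained from $B^{-1}$ by reversing the indices, with $c_n^{-1},\dots,c_1^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is clear. A Gram determinant for the Schur complement, multiplied by $\det B^{(k)}$, is a Gram determinant for $B$, which gives (2). The operation $*$ maps the class of $B$ onto that of $B^*$, and $\det (B^*)^{(k)}=\det B^{(n-k)}/\det B$ by Jacobi's identity. This gives (3).
\end{proof}

The following lemma should be compared with Beli's formula for the weight ideal \cite[Lemma 2.14]{Be3}, which corresponds to the range $w\le R_1+e$.

\begin{lemma}\label{lem:key}
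Let $B$ be good of degree $n\ge2$, let $z\in F^\times$, and let $w\le (R_1+R_2)/2+e$ be an integer. If $Q(L_B)\subset zF^2+\frkp^w$, then $d_j+R_{j+1}\ge w$ for $1\le j<n$.
\end{lemma}

\begin{proof}
All congruences are modulo $\frkp^w$. If $a\equiv zs^2$, we may choose $s$ with $\ord(zs^2)\ge\ord a$, taking $s=0$ when $a\equiv0$. We may also assume $z=c_1$. This is trivial if $R_1\ge w$. Otherwise $c_1\equiv zs_0^2$ with $\ord(zs_0^2)=R_1$, and $Q(y)\equiv zs^2$ implies $s/s_0\in\frko$ and $Q(y)\equiv c_1(s/s_0)^2$.

Write $y\in L_B$ as $tx_1+y'$ with $y'$ orthogonal to $x_1$. Let $Q(y)\equiv c_1s^2$ with $\ord(c_1s^2)\ge\ord Q(y)$, so that $s\in\frko$. Then
\[
Q(y')\equiv c_1(s^2-t^2)=-c_1(s-t)^2+2c_1s(s-t).
\]
If $t\in\frko$ we may take $y=y'$ and $t=0$, and the last term has order at least $e+\max\{R_1,R_2\}\ge w$. If $t\notin\frko$, then $\ord(c_1t^2)=\ord Q(y')\ge R_2$, and the last term has order at least $e+R_1+\ord t\ge w$.

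So all values of the Schur complement of $B^{(1)}$ lie in $-c_1F^2+\frkp^w$. For the value $c_2$ this says $d_1+R_2\ge w$. Since $R_1\le R_3$, induction on $n$ gives the other inequalities.
\end{proof}

\section{Explicit formula for the GK invariant}

Put $\lev(x,y)=(x,y)$ if $x\le y$, and $\lev(x,y)=(\frac{x+y}2,\frac{x+y}2)$ otherwise.

\begin{theorem}\label{th:GK}
Let $B\in\Hn$ be good. For even $k$ with $0\le k\le n$ put $\gamma_k=\min\{2e,d(D_k),\alpha_k\}$. Then $\GK(B)=(a_1,\dots,a_n)$ is given by
\begin{equation}\label{eq:main}
\begin{aligned}
(a_{k-1},a_k)&=\lev(R_{k-1}+2e-\gamma_{k-2},\ R_k+\gamma_k)&&\text{for even }k>0,\\
a_n&=R_n+2e-\gamma_{n-1}&&\text{if $n$ is odd.}
\end{aligned}
\end{equation}
In particular $A_k=\Sigma_k+(k-2)e+\gamma_k$ for every even $k$.
\end{theorem}

This is a special case of an addition formula. Let $B$ and $B'$ be good half-integral matrices of degrees $n$ and $n'\ge0$. For $0\le l\le n$ and $0\le m\le n'$ put $W_{l,m}=B^{(l)}\perp B'^{(m)}$ and
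\begin{gather*}
\gamma(l,m)=\begin{cases}\min\{2e,\ d(D_{W_{l,m}}),\ \alpha_l,\ \alpha'_m\}& l+m\text{ even},\\ e& l+m\text{ odd},\end{cases}\\
\delta(l,m)=\Sigma_l+\Sigma'_m+(l+m-2)e+\gamma(l,m),\qquad \delta_k=\min_{l+m=k}\delta(l,m).
\end{gather*}
Note that $\delta_0=0$. We set $\delta_{n+n'+1}=\infty$.

\begin{theorem}\label{th:sum}
For $1\le k\le n+n'$ we have
\[
A_k(B\perp B')=\min\Bigl\{\delta_k,\ \frac{\delta_{k-1}+\delta_{k+1}}2\Bigr\}.
\]
Let $k$ be a jump, and let $W=W_{l,m}$, where $(l,m)$ minimizes $\Sigma_l+\Sigma'_m$ subject to $l+m=k$. Then $\zeta_k=\eta_W$ if $k$ is odd, $\zeta_k=\xi_W$ if $k$ and $A_k$ are even, and $\zeta_k=0$ otherwise.
\end{theorem}

The proof rests on three lemmas, in which $A_k=A_k(B\perp B')$.

\begin{lemma}\label{lem:upper}
We have $A_k\le\delta_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $l+m=k$. By Lemma \ref{lem:sub}, $A_k\le\Delta(W_{l,m})$, which settles odd $k$. Let $k$ be even and put $\lambda=A_k-\Sigma_l-\Sigma'_m-(k-2)e$. The same inequality gives $\lambda\le\min\{2e,d(D_{W_{l,m}})\}$. By symmetry it remains to prove $\lambda\le\alpha_l$ for $0<l<n$.

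Convexity gives $2A_k\le A_{k-1}+A_{k+1}\le\delta(l-1,m)+\delta(l+1,m)$, that is, $\lambda\le\theta_l$.

Put $z=(-1)^{k/2}\det B'^{(m)}$. Lemma \ref{lem:sub} applied to $B[X]\perp B'^{(m)}$ shows that
\begin{equation}\label{eq:cong}
\det B[X]\in zF^2+\frkp^{\Sigma_l+\lambda}\qquad\text{for all }X\in\mathrm M_{n,l}(\frko).
\end{equation}
Let the first $l-1$ columns of $X$ be the first $l-1$ basis vectors. Then \eqref{eq:cong} shows that the values of the Schur complement of $B^{(l-1)}$ lie in $z_1F^2+\frkp^{R_l+\lambda}$ for a fixed $z_1$. As $\lambda\le\theta_l$, Lemmas \ref{lem:ops} and \ref{lem:key} give
\[
d_j+R_{j+1}\ge R_l+\lambda\qquad(l\le j<n).
\]
Next, by the cofactor formula, every value of $(B^{(l+1)})^*$ has the form $\det B[X]/\det B^{(l+1)}$ with $X$ as in \eqref{eq:cong}. So these values lie in $z_2F^2+\frkp^{\lambda-R_{l+1}}$ for a fixed $z_2$. The sequence of $(B^{(l+1)})^*$ is $c_{l+1}^{-1},\dots,c_1^{-1}$, and the same lemmas give
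\[
d_j-R_j\ge\lambda-R_{l+1}\qquad(1\le j\le l).
\]
By \eqref{eq:alpha}, $\lambda\le\alpha_l$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $k$ is a jump, there is $(l,m)$ with $l+m=k$ and $A_k\ge\delta(l,m)$. If moreover $k$ is odd or $A_k$ is even, then $A_k=\ord D_{W_{l,m}}$ for this pair.
\end{lemma}

\begin{proof}
Let $(\phi_i)$ be an optimal basis of $L=L_B\perp L_{B'}$. The images of $L_B$ and $L_{B'}$ span $L/(\frkp L+\sum_{i>k}\frko\phi_i)$. So for some $l+m=k$ there are $l$ vectors of $L_B$ and $m$ vectors of $L_{B'}$ which, with the $\phi_i$ for $i>k$, form a basis of $L$.

Let $U$ and $U'$ be square matrices of variables, of degrees $n$ and $n'$. Consider the following polynomials:
\begin{itemize}
\item the determinant of the first $l$ columns of $U$, the first $m$ columns of $U'$ and the $\phi_i$ for $i>k$, all regarded as vectors of $L$;
\item $\varpi^{-\Sigma_i}\det B[U]^{(i)}$ for $i\le n$, and $\varpi^{-\Sigma'_i}\det B'[U']^{(i)}$ for $i\le n'$.
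\end{itemize}
They have coefficients in $\frko$ by Proposition \ref{prop:good}, and none is zero modulo $\frkp$. So over some finite unramified extension $E$ there are integral $U,U'$ at which all of them are units. Then $U$ and $U'$ are invertible, and $B[U]$ and $B'[U']$ are good.

Put $W=B[U]^{(l)}\perp B'[U']^{(m)}$. By Lemma \ref{lem:sub}(2),(3), $\Delta(W)=A_k$ over $E$. Since $\ord D_W=\ord D_{W_{l,m}}$, the second assertion follows. Passing to $E$ does not decrease $d$, and hence does not decrease $\alpha_l$. So Theorem \ref{th:Beli}(4)(a) over $E$ gives
\[
d(\det B^{(l)}\det B[U]^{(l)})\ge\alpha_l,
\]
which also holds trivially for $l=0,n$. The same is true for $B'$. For even $k$ it follows that $d(D_W)\ge\gamma(l,m)$. Thus $\Delta(W)\ge\delta(l,m)$ in both parities.
\end{proof}

\begin{lemma}\label{lem:exch}
We have $\delta_{k-1}+\delta_k\le\delta_{k-2}+\delta_{k+1}$ for $2\le k<n+n'$.
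\end{lemma}

\begin{proof}
Let $l+m$ be even. Modulo squares, $D_{W_{l+2,m}}=-c_{l+1}c_{l+2}D_{W_{l,m}}$. With \eqref{eq:alpha} and Theorem \ref{th:Beli}(2), this gives
\begin{equation}\label{eq:up}
\begin{aligned}
\gamma(l,m)<\gamma(l+2,m)\ &\Longrightarrow\ \gamma(l,m)\ge\min\{\alpha_l,d_{l+1}\}\\
&\Longrightarrow\ \alpha_i\le R_{i+1}-R_{l+1}+\gamma(l,m)\quad(l<i<n),
\end{aligned}
\end{equation}
and in the same way
\begin{equation}\label{eq:down}
\begin{aligned}
\gamma(l,m)<\gamma(l-2,m)\ &\Longrightarrow\ \gamma(l,m)\ge\min\{\alpha_l,d_{l-1}\}\\
&\Longrightarrow\ \alpha_i\le R_l-R_i+\gamma(l,m)\quad(0<i<l).
\end{aligned}
\end{equation}
One of $k-2$ and $k+1$ is even. Let $(l,m)$ attain the minimum $\delta$ at that index, and $(u,v)$ at the other. We replace them by two pairs with sums $k-1$ and $k$ without increasing $\delta(l,m)+\delta(u,v)$. Recall that $R_i+R_{i+1}$ is non-decreasing.

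Suppose $u+v=l+m+3$. By symmetry we may assume $u\ge l+2$. Passing to $(l+2,m)$ and $(u-2,v)$ changes the total by
\[
R_{l+1}+R_{l+2}-R_{u-1}-R_u+\gamma(l+2,m)-\gamma(l,m).
\]
This is at most $0$ if $\gamma(l+2,m)\le\gamma(l,m)$, so assume that \eqref{eq:up} applies. If $u\ge l+3$, the case $i=l+2$ bounds the change by $R_{l+2}+R_{l+3}-R_{u-1}-R_u\le0$. If $u=l+2$, we pass to $(l+1,m)$ and $(l+1,v)$ instead. The change is then at most $R_{l+1}-R_{l+2}+\alpha_{l+1}-\gamma(l,m)\le0$.

Suppose $u+v=l+m-3$. We may assume $u\le l-2$. Passing to $(l-2,m)$ and $(u+2,v)$ changes the total by
\[
R_{u+1}+R_{u+2}-R_{l-1}-R_l+\gamma(l-2,m)-\gamma(l,m).
\]
As before we may assume that \eqref{eq:down} applies. If $u\le l-3$, the change is at most $R_{u+1}+R_{u+2}-R_{l-2}-R_{l-1}\le0$. If $u=l-2$, we pass to $(l-1,m)$ and $(l-1,v)$, with change at most $R_{l-1}-R_l+\alpha_{l-1}-\gamma(l,m)\le0$.
\end{proof}

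\begin{proof}[Proof of Theorem \ref{th:sum}]
Put $\rho_k=\delta_k-\delta_{k-1}$. By Lemma \ref{lem:exch}, $\rho_{k-1}\le\rho_{k+1}$. Hence the pairs $(\rho_k,\rho_{k+1})$ with $\rho_k>\rho_{k+1}$ are disjoint, and applying $\lev$ to each of them produces a non-decreasing sequence. Its partial sums are $\widetilde\delta_k=\min\{\delta_k,(\delta_{k-1}+\delta_{k+1})/2\}$, so $\widetilde\delta$ is convex.

Lemma \ref{lem:upper} and the convexity of $A$ give $A\le\widetilde\delta$. Equality holds at $0$, and at all jumps by Lemma \ref{lem:lower}. Between these points $A$ is affine and $\widetilde\delta$ is convex, so $A=\widetilde\delta$.

Let $k$ be a jump such that $k$ is odd or $A_k$ is even. By Lemma \ref{lem:lower} and the choice of $W$, we have $\Delta(W)\le\ord D_W\le A_k$. Lemma \ref{lem:sub} now gives $\zeta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GK}]
Let $B'$ be empty. Then $\rho_k=R_k+2e-\gamma_{k-1}$ for odd $k$ and $\rho_k=R_k+\gamma_k$ for even $k$. For even $k<n$, the inequality $\gamma_k\le\theta_k$ says that $\rho_k\le\rho_{k+1}$. So $\lev$ acts only on the pairs in \eqref{eq:main}.
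\end{proof}

\begin{corollary}\label{cor:double}
Let $B\in\Hn$ be good. Then $\GK(B\perp-B)=(a_1,\dots,a_{2n})$ is given by
\[
(a_{2k-1},a_{2k})=\lev(R_k+2e-\ba_{k-1},\ R_k+\ba_k),
\]
and $A_{2k}=2\Sigma_k+(2k-2)e+\ba_k$. Among the pairs with the same sum, $(k,k-1)$ minimizes $\Sigma_l+\Sigma_m$, and so does $(k,k)$ if $\ba_k=2e$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:sum} with $B'=-B$. We have
\[
\Sigma_{k+t}+\Sigma_{k-1-t}-\Sigma_k-\Sigma_{k-1}=\sum_{i=1}^t(R_{k+i}-R_{k-i})\ge0,
\]
so $\delta_{2k-1}=\Sigma_k+\Sigma_{k-1}+(2k-2)e$.

Now let $(l,m)=(k+t,k-t)$ with $t\ge1$, and put $T=\Sigma_l+\Sigma_m-2\Sigma_k$. The last display, used at $k$ and at $k+1$ with $t-1$ in place of $t$, gives $T\ge R_l-R_k$ and $T\ge R_{k+1}-R_{m+1}$. Hence $T+\alpha_l$ and $T+\alpha_m$ are at least $\alpha_k$, by Theorem \ref{th:Beli}(2). Modulo squares, $D_{W_{l,m}}$ is the product of the $-c_jc_{j+1}$ for $j=m+1,m+3,\dots,l-1$. For these $j$ we have $R_j\ge R_{m+1}$ and $R_{j+1}\le R_l$, so $T+d_j\ge\alpha_k$ by \eqref{eq:alpha}. Finally, $T\ge0$ for even $t$, and $T+2e\ge2\theta_k\ge\alpha_k$ for odd $t$.

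Thus $T+\gamma(l,m)\ge\ba_k=\gamma(k,k)$, so $\delta_{2k}=2\Sigma_k+(2k-2)e+\ba_k$. It also follows that $T\ge0$ if $\ba_k=2e$. We conclude as in the proof of Theorem \ref{th:GK}, using $\ba_k\le\theta_k$.
\end{proof}

\begin{example}
Let $B=\diag(1,-1,\dots,1,-1,\varpi^t)$ have odd degree $n\ge5$, with $t>0$ odd. Then $a_2=\gamma_2=\min\{e,t\}$. So for $e\ge2$ the last entry affects $a_2$, however large $n$ is.
\end{example}

\begin{example}\label{ex:pre}
Let $e\ge2$ and $B=(1)\perp C\perp C$ with $C=\varpi^2\left(\begin{smallmatrix}\varpi&1\\1&0\end{smallmatrix}\right)$. It satisfies \eqref{eq:lip}, so it is good. We have $R(B)=(0,3,1,3,1)$ and $\gamma_2=\gamma_4=0$. Hence
\[
\GK(B)=(0,\ 3,\ e+2,\ e+2,\ 2e+1).
\]
In a splitting of $L_B$ into blocks of rank at most $2$, some partial sum $K$ has rank $2$ or $3$. Suppose that $\GK(K)$ is an initial segment of $\GK(B)$. Then $K$ is the sum of a unimodular line and a $\frkp^2$-modular lattice. The latter has rank $2$, because the $\frkp^2$-modular component of $L_B$ is improper \cite[91:9]{OM}. But then $\Delta(K)=2e+4\ne e+5$. So the method of pre-optimal forms in \cite{CIKLY} has no direct extension to any ramified field.
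\end{example}

\section{Explicit formula for a naive EGK datum}

\begin{definition}[\cite{IK1}]
A \emph{naive EGK datum} is a sequence $H=(a_1,\dots,a_n;\varepsilon_1,\dots,\varepsilon_n)$, with integers $0\le a_1\le\dots\le a_n$ and $\varepsilon_k\in\{0,\pm1\}$, which has the following properties. We have $\varepsilon_1=1$; we have $\varepsilon_k=0$ exactly when $k$ is even and $A_k=a_1+\dots+a_k$ is odd; and
\begin{equation}\label{eq:N5}
\varepsilon_{k+1}=\varepsilon_{k-1}\varepsilon_k^{a_k+a_{k+1}}\qquad\text{if $0<k<n$ and both $k$ and $A_k$ are even.}
\end{equation}
It is a naive EGK datum \emph{of $B$} if $\GK(B)=(a_1,\dots,a_n)$ and $\zeta_k=\varepsilon_k$ at every jump.
\end{definition}

\begin{theorem}\label{th:naive}
Let $B\in\Hn$ be good. Define $a_k$ by \eqref{eq:main} and put
\[
\varepsilon_k=\begin{cases}
\eta_{B^{(k)}}&\text{if $k$ is odd},\\
0&\text{if $k$ is even and $\Sigma_k+\gamma_k$ is odd},\\
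\xi_{B^{(k)}}&\text{if $k$ is even and $\gamma_k=2e$},\\
1&\text{otherwise.}
\end{cases}
\]
Then $H_B=(a_1,\dots,a_n;\varepsilon_1,\dots,\varepsilon_n)$ is a naive EGK datum of $B$.
\end{theorem}

We first list the properties of the $\gamma_k$.

\begin{lemma}\label{lem:G}
The $\gamma_k$ are integers, $\gamma_0=2e$, and the following hold for even $k$ with $0<k\le n$.
\begin{itemize}
\item[(G1)] $0\le\gamma_k\le2e$, and $\gamma_k=0$ if $\Sigma_k$ is odd.
\item[(G2)] $\gamma_k\le\theta_k$, and $\gamma_k\le R_{k+1}-R_k$ if $k<n$ and $R_{k+1}-R_k$ is odd.
\item[(G3)] $\gamma_k-R_{k+1}\le\gamma_{k-2}-R_{k-1}$ if $k<n$, and $\gamma_{k-2}+R_{k-2}\le\gamma_k+R_k$ if $k>2$.
\item[(G4)] If $\gamma_{k-2}\ne\gamma_k$, then both are at least $R_{k-1}-R_k$.
\item[(G5)] If $\Sigma_k+\gamma_k$ is even, then $\gamma_k=\min\{2e,\theta_k\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrality, (G1) and (G2) follow from the definitions and Theorem \ref{th:Beli}(3). (G3) follows from $R_i\le R_{i+2}$, \eqref{eq:up} and \eqref{eq:down}. In (G4), the smaller number is at least $\min\{\alpha_{k-2},\alpha_k,d_{k-1}\}$ by \eqref{eq:up} and \eqref{eq:down}, and this is at least $R_{k-1}-R_k$ by Theorem \ref{th:Beli}(1),(3). For (G5), $\Sigma_k$ is even by (G1). If $\gamma_k<\min\{2e,\theta_k\}$, then $\gamma_k=d(D_k)<2e$ or $\gamma_k=\alpha_k<\theta_k$, and in both cases $\gamma_k$ would be odd.
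\end{proof}

\begin{proof}[Proof of Theorem \ref{th:naive}]
For even $k$ we have $A_k\equiv\Sigma_k+\gamma_k\bmod2$. If $k$ is an even jump and $A_k$ is even, then $A_k=\ord D_k$ by Lemma \ref{lem:lower}, so $\gamma_k=2e$. Theorem \ref{th:sum} therefore gives $\varepsilon_k=\zeta_k$ at all jumps, and only \eqref{eq:N5} remains. By \eqref{eq:eta},
\begin{equation}\label{eq:step}
\varepsilon_{k-1}\varepsilon_{k+1}=\langle D_k,-c_kc_{k+1}\rangle\qquad(k\text{ even},\ 0<k<n).
\end{equation}
Let $A_k$ be even. If $\gamma_k=2e$, the symbol is $\varepsilon_k^{R_k+R_{k+1}}$. By (G4) and $R_i-R_{i+1}\le2e$, the pairs in \eqref{eq:main} that contain $a_k$ and $a_{k+1}$ are already non-decreasing. So $a_k=R_k+2e$ and $a_{k+1}=R_{k+1}$, and \eqref{eq:N5} holds.

Otherwise $\gamma_k=\theta_k<2e$ by (G5). Since $\Sigma_k+d(D_k)$ is odd whenever $d(D_k)<2e$, we have $d(D_k)>\theta_k$. From $\theta_k\le\alpha_k\le R_{k+1}-R_k+d_k$ we get $d_k\ge2e-\theta_k$. So the symbol is $1$, as required.
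\end{proof}

\begin{remark}
The inner minima in \eqref{eq:alpha} are running minima. Given a good form, $H_B$ is thus obtained from $O(n)$ quadratic defects, Hilbert symbols and integer operations. Substituting $H_B$ into \cite[Theorem 1.1]{IK2} makes the Siegel series explicit over every finite extension of $\QQ_2$.
\end{remark}

\section{The range of the extended GK datum}

\begin{theorem}\label{th:range}
Let $R=(R_1,\dots,R_n)$ be the sequence of some element of $\Hn$, and let $H=(a_1,\dots,a_n;\varepsilon_1,\dots,\varepsilon_n)$ be a naive EGK datum. Define $\Sigma_k$ and $\theta_k$ from $R$, and put $\gamma_k=A_k-\Sigma_k-(k-2)e$ for even $k$. Then $H$ is a naive EGK datum of some $B\in\Hn$ with $R(B)=R$ if and only if \eqref{eq:main} and {\rm(G1)--(G5)} hold.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{th:GK} and Lemma \ref{lem:G}. Conversely, put $u_0=1$, and for even $k>0$ let
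\[
u_k=\begin{cases}1+\varpi^{\gamma_k}&\text{if $\gamma_k$ is odd},\\
\text{a unit with }d(u_k)=2e&\text{if $\gamma_k=2e$ and $\varepsilon_k=-1$},\\
1&\text{otherwise.}\end{cases}
\]
Let $v_k$ be any unit with $d(v_k)\ge2e-\gamma_k$. Choose successively $c_1,\dots,c_n$ of orders $R_1,\dots,R_n$ such that, for even $k>0$ and modulo squares,
\[
D_k:=(-4)^{k/2}c_1\cdots c_k=\varpi^{\Sigma_k}u_k,\qquad -c_kc_{k+1}=\varpi^{R_k+R_{k+1}}v_k\quad(k<n).
\]
By (G1), $d(D_k)\ge\gamma_k$, with equality if $A_k$ is odd. Using (G2) for even $j$, we obtain
\begin{equation}\label{eq:dj}
R_{j+1}-R_j+d_j\ge\gamma_j\quad(j\text{ even}),\qquad d_j\ge\min\{\gamma_{j-1},\gamma_{j+1}\}\quad(j\text{ odd}).
\end{equation}
Let $j$ be odd with $R_j>R_{j+1}$. Since $R$ comes from a form, $R_j-R_{j+1}$ is even and at most $2e$. So $d_j=d(u_{j-1}u_{j+1})$. This is at least $2e$ if $\gamma_{j-1}=\gamma_{j+1}$, and at least $R_j-R_{j+1}$ otherwise, by (G4). By Theorem \ref{th:Beli}(1), the $c_i$ come from a good $B$. It is half-integral because $R_1\ge0$.

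Let $k$ be even with $0<k<n$, and consider the terms of \eqref{eq:alpha} for $\alpha_k$. By \eqref{eq:dj}, each term with $j\le k$ is at least $R_{k+1}+\gamma_i-R_{i+1}$ for some even $i\le k$. Each term with $j\ge k$ is at least $-R_k+\gamma_i+R_i$ for some even $i\ge k$. So $\alpha_k\ge\gamma_k$ by (G2) and (G3). Hence $\min\{2e,d(D_k),\alpha_k\}\ge\gamma_k$ for all even $k$. Equality holds, by $d(D_k)=\gamma_k$ if $A_k$ is odd and by (G5) if $A_k$ is even. Theorem \ref{th:GK} gives $\GK(B)=(a_1,\dots,a_n)$ for every choice of the $v_k$.

If $k$ and $A_k$ are even and $\gamma_k<2e$, then $k$ is not a jump, as we saw in the proof of Theorem \ref{th:naive}. So we may assume $\varepsilon_k=1$ for such $k$. Then $H$ and $H_B$ have the same signs at even indices. They also agree at the index $1$. Suppose that they agree at $k-1$, with $k<n$ even. If $A_k$ is even, they agree at $k+1$ by \eqref{eq:N5}. If $A_k$ is odd, then $d(D_k)=\gamma_k<2e$, so $v_k$ can be chosen to give $\langle D_k,v_k\rangle$ either sign. By \eqref{eq:step}, one of the choices gives agreement at $k+1$.
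\end{proof}

\section{Classification by extended GK data}

\begin{theorem}\label{th:conv}
Two matrices $B,B'\in\Hn$ are equivalent if and only if
\[
\EGK(B\perp-B)=\EGK(B\perp-B')=\EGK(B'\perp-B').
\]
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we take $B$ and $B'$ good and verify the conditions of Theorem \ref{th:Beli}(4). Put
\[
z_k=\det B^{(k)}\det B'^{(k)},\qquad \eta_k=\eta(B^{(k)}\perp-B'^{(k-1)}).
\]
By Witt's theorem, $\eta_k=1$ if and only if $B^{(k)}$ represents $B'^{(k-1)}$ over $F$.

(1) Compare the three values of $A_{2k}$. Corollary \ref{cor:double}, and Lemma \ref{lem:upper} for the pair $(k,k)$, give
\[
2\Sigma_k+\ba_k=2\Sigma'_k+\ba'_k\le\Sigma_k+\Sigma'_k+\min\{d(z_k),\ba_k,\ba'_k\}.
\]
Averaging the first two expressions, we find $\ba_k=\ba_k'\le d(z_k)$, and then $\Sigma_k=\Sigma'_k$. So $R(B)=R(B')$. If $0<k<n$ and $\ba_k=2e$, then $R_{k+1}-R_k\ge2e$ and $\alpha_k=\theta_k=\alpha'_k$. Thus $\alpha_k=\alpha_k'$ for all $k$.

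(2) Compare the signs of $B\perp-B$ and $B\perp-B'$ by Theorem \ref{th:sum} and Corollary \ref{cor:double}. Let $1\le k\le n$ and $\alpha_k>2e$. Then $A_{2k}$ is even and $2k$ is a jump, because $k=n$ or $a_{2k}=R_k+2e<R_{k+1}=a_{2k+1}$. Both signs are computed from the pair $(k,k)$, and the first is $1$. So $z_k$ is a square. This proves condition (a), and shows that $z_n$ is a square. If $\ba_{k-1}+\ba_k>2e$, then $2k-1$ is a jump, and the pair $(k,k-1)$ gives $\eta_k=1$ in the same way.

(3) We claim that $\eta_{k+1}=\eta_k$ if $0<k<n$ and $\ba_k\in\{0,2e\}$. By \eqref{eq:eta}, and since $c'_k=c_kz_kz_{k-1}$ modulo squares,
\[
\eta_k\eta_{k+1}=\langle z_k,c'_kc_{k+1}\rangle=\langle z_k,-c_kc_{k+1}z_{k-1}\rangle .
\]
If $\alpha_k>2e$, then $z_k$ is a square. If $\alpha_k=2e$, then $d(z_k)\ge2e$ and $R_{k+1}-R_k=2e$, so $c'_kc_{k+1}$ has even order. If $\alpha_k=0$, then $R_k-R_{k+1}=2e$. In that case $d_k\ge2e$ and $\alpha_{k-1}\ge2e$ by Theorem \ref{th:Beli}(1),(3), so $d(z_{k-1})\ge2e$, while $z_k$ has even order. The symbol is $1$ in all three cases.

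(4) We show by induction on $k\le n$ that $\eta_k=1$ if $\max\{\alpha_{k-1},\alpha_k\}\ge2e$. This is trivial for $k=1$. If $\alpha_{k-1}$ and $\alpha_k$ are both positive, (2) applies. Otherwise either $\alpha_{k-1}\ge2e$, or $\alpha_{k-1}=0$ and then $\alpha_{k-2}\ge2e$. In both cases $\eta_k=\eta_{k-1}=1$, by (3) and the induction hypothesis.

Steps (2) and (4) give condition (b), and also $\eta_n=1$. Since $z_n$ is a square, $B$ and $B'$ are $\GL_n(F)$-equivalent. Hence $B\sim B'$.
\end{proof}

\begin{corollary}
We have $\GK(B\perp-B)=\GK(B\perp-B')=\GK(B'\perp-B')$ if and only if $B$ and $B'$ become equivalent over the ring of integers of the unramified quadratic extension of $F$.
\end{corollary}

\begin{proof}
This extension preserves GK invariants by Lemma \ref{lem:sub}(3), and turns every non-zero $\zeta_k$ into $1$.
\end{proof}

\begin{remark}
The first equality in Theorem \ref{th:conv} is not sufficient by itself. For the inequivalent forms $B=\diag(1,-1)$ and $B'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we even have $B\perp-B\sim B\perp-B'$.
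\end{remark}

\section{Explicit formula in characteristic two}

Let $F=\frkk((\varpi))$ with $\frkk$ finite of characteristic $2$, and let $Q$ be a quadratic form on $\frko^n$ with coefficients in $\frko$. We define $D_Q$ by the integer polynomial in the proof of Lemma \ref{lem:sub}, and assume $D_Q\ne0$.

For odd $n$, put $\eta_Q=1$ if $Q$ vanishes on a subspace of dimension $(n-1)/2$, and $\eta_Q=-1$ otherwise. For even $n$, the element $z=N/P^2$ formed from \eqref{eq:PN} represents the Arf invariant. Let $\xi_Q$ be $1$, $-1$ or $0$ according as the splitting field of $Y^2+Y+z$ is trivial, unramified quadratic or ramified. Put
\[
\sw(z)=\min_{y\in F}\max\{0,-\ord(z+y+y^2)\}.
\]

The function $d$, the invariant $\GK(Q)$ and optimal bases are defined as before. At an even jump with $A_k$ odd we put $\zeta_k=0$. At the other jumps we define $\zeta_k$ as in Theorem \ref{th:IK}; the proof below shows that this is legitimate.

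Let $Q^{(k)}$ be the restriction of $Q$ to the first $k$ vectors of a basis, and $D_k=D_{Q^{(k)}}$. The basis is \emph{good} if it minimizes every $\ord D_k$. For a good basis put $r_k=\ord(D_k/D_{k-1})$. For even $k$ let $z_k$ be the Arf invariant of $Q^{(k)}$, with $z_0=0$. For $0<j<n$, let $j'$ be the odd and $j''$ the even element of $\{j,j+1\}$, and put
\[
f_j=\begin{cases}\sw(z_{j-1}+z_{j+1})&j\text{ odd},\\ \max\{0,\ r_j-r_{j+1}-d(D_{j-1}D_{j+1})\}&j\text{ even}.\end{cases}
\]
For even $k$, put $\sigma_k=\sw(z_k)$ if $k=0$ or $k=n$, and otherwise
\[
\sigma_k=\max\Bigl\{\sw(z_k),\ \frac{r_k-r_{k+1}}2,\ \max_{j\le k}(f_j+r_{j'})-r_{k+1},\ \max_{j\ge k}(f_j-r_{j''})+r_k\Bigr\}.
\]

\begin{theorem}\label{th:char2}
The datum $\EGK(Q)$ is well defined, and good bases exist. For a good basis,
\[
(a_{k-1},a_k)=\lev(r_{k-1}+\sigma_{k-2},\ r_k-\sigma_k)\quad(k\text{ even}),\qquad a_n=r_n+\sigma_{n-1}\quad(n\text{ odd}).
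\]
A naive EGK datum of $Q$ is obtained as follows. For odd $k$ put $\varepsilon_k=\eta_{Q^{(k)}}$. For even $k$ put $\varepsilon_k=0$ if $A_k$ is odd, $\varepsilon_k=\xi_{Q^{(k)}}$ if $\sigma_k=0$, and $\varepsilon_k=1$ otherwise. Moreover, Theorem \ref{th:conv} holds over $F$ for even $n$.
\end{theorem}

For odd $n$ the forms in Theorem \ref{th:conv} have $D=0$, so the restriction in the last assertion is needed for it to make sense.

\begin{proof}
We approximate $F$ by fields of characteristic $0$, in the manner of Krasner and Deligne \cite{De}. Let $F_e$ be obtained by adjoining $2^{1/e}$ to the unramified extension of $\QQ_2$ with residue field $\frkk$. Its ring of integers modulo $2$ is isomorphic to $\frko/\frkp^e$, with $2^{1/e}$ corresponding to $\varpi$. So elements, forms and bases over $\frko$ can be lifted to $F_e$. We denote lifts by a tilde, and lift an element of $F$ by clearing a power of $\varpi$. For fixed data over $F$, the following hold for all lifts once $e$ is large.

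(a) For $x\ne0$ and a fixed bound $M$, the numbers $\ord x$ and $\min\{M,d(x)\}$ are preserved. Indeed, they are determined by congruences of bounded level.

(b) Let $P\ne0$ and $z=N/P^2$. Then $\min\{2e,d(\widetilde P^2-4\widetilde N)\}=2e-\sw(z)$, and $\widetilde P^2-4\widetilde N$ is a square exactly when $Y^2+Y+z$ splits. To see this, choose $y$ such that $w=z+y+y^2$ is integral or has odd negative order. For large $e$,
\[
(1-4\widetilde N/\widetilde P^2)(1+2\widetilde y)^2\equiv1-4\widetilde w \pmod{4\cdot2^{1/e}} .
\]
If $\ord w<0$, the right side has $d=2e+\ord w$. If $w$ is integral, it has $d\ge2e$, and is a square exactly when $Y^2+Y+w$ splits modulo $\frkp$. Note also that a product of two expressions $\widetilde P^2-4\widetilde N$ is again of this form, and corresponds to the sum of the two elements $z$.

(c) For a form of odd rank $2m+1$ with $D\ne0$, the sign $\eta$ is preserved. If $\eta=1$, some sublattice carries the form $\varpi^t\sum_{i\le m}x_iy_i$, and its lift spans a hyperbolic space for $e>t$ by Hensel's lemma. If $\eta=-1$, compactness gives a level modulo which the form vanishes on no direct summand of rank $m$, and the lifts inherit this property.

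(d) The GK invariant is preserved and optimal bases correspond to each other. Indeed, the estimate $\sum b_i\le\ord D$ in the proof of Lemma \ref{lem:sub} holds over $F$ as well, so only congruences of bounded level are involved. Likewise the least value of each $\ord D_k$, which is finite, is preserved, and good bases correspond. So good bases exist by Proposition \ref{prop:good}.

Fix an optimal basis, and a jump $k$ such that $k$ is odd or $A_k$ is even. Theorem \ref{th:IK} over $F_e$ shows that the first $k$ vectors have $\ord D=A_k$, for all large $e$ and hence over $F$. By (b) and (c), their sign is the $\zeta_k$ of $\widetilde Q$ for large $e$. So $\EGK(Q)$ is well defined and equals $\EGK(\widetilde Q)$ for large $e$.

Now lift a good basis. Then $R_k=r_k$ for odd $k$ and $R_k=r_k-2e$ for even $k$, and $-c_jc_{j+1}=\widetilde D_{j-1}\widetilde D_{j+1}$ modulo squares. By (a) and (b), $f_j$ is $\max\{0,2e-d_j\}$ for odd $j$ and $\max\{0,r_j-r_{j+1}-d_j\}$ for even $j$. Substituting in \eqref{eq:alpha} gives $2e-\gamma_k=\sigma_k$. The truncations at $0$ do not affect the maximum, because $r_i\le r_{i+2}$ and $\sw\ge0$. Theorems \ref{th:GK} and \ref{th:naive} now give the formulas.

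Finally, let $Q$ and $Q'$ have even rank and satisfy the equalities of Theorem \ref{th:conv}. Their lifts satisfy them too, and so are equivalent. Thus $Q$ and $Q'$ are equivalent modulo $\frkp^e$ for all large $e$. Since $\GL_n(\frko)$ is compact, they are equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be1} C.~N. Beli, \emph{Integral spinor norm groups over dyadic local fields}, J. Number Theory \textbf{102} (2003), 125--182.

\bibitem{Be2} C.~N. Beli, \emph{Representations of integral quadratic forms over dyadic local fields}, Electron. Res. Announc. Amer. Math. Soc. \textbf{12} (2006), 100--112.

\bibitem{Be3} C.~N. Beli, \emph{A new approach to classification of integral quadratic forms over dyadic local fields}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1599--1617; arXiv:0903.3726.

\bibitem{Cho} S. Cho, \emph{On the local density formula and the Gross-Keating invariant}, with an appendix by T. Ikeda and H. Katsurada, arXiv:1805.03331.

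\bibitem{CIKLY} S. Cho, T. Ikeda, H. Katsurada, C.-h. Lee and T. Yamauchi, \emph{An explicit formula for the extended Gross-Keating datum of a quadratic form}, arXiv:1709.02772.

\bibitem{CLL} S. Cho, C.-h. Lee and J. Lee, \emph{A uniform closed formula for local densities of dyadic quadratic lattices}, arXiv:2612.10202.

\bibitem{De} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{GK} B. Gross and K. Keating, \emph{On the intersection of modular correspondences}, Invent. Math. \textbf{112} (1993), 225--245.

\bibitem{IK1} T. Ikeda and H. Katsurada, \emph{On the Gross-Keating invariant of a quadratic form over a non-archimedean local field}, Amer. J. Math. \textbf{140} (2018), 1521--1565.

\bibitem{IK2} T. Ikeda and H. Katsurada, \emph{An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field}, arXiv:1602.06617.

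\bibitem{OM} O.~T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1973.

\bibitem{Yang} T. Yang, \emph{Local densities of $2$-adic quadratic forms}, J. Number Theory \textbf{108} (2004), 287--345.

\end{thebibliography}
\end{document}
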